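\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\textsc{Theorem}}[section]
\newtheorem*{theoremst}{\textsc{Theorem}}
\newtheorem{proposition}[theorem]{\textsc{Proposition}}
\newtheorem{corollary}[theorem]{\textsc{Corollary}}
\newtheorem{lemma}[theorem]{\textsc{Lemma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations}{Notations}

\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dbL}{d_{\mathrm{bL}}}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
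\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}

\title{Stability of boundary measures\\ from a single second difference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chazal, Cohen-Steiner and M\'erigot proved that the \emph{boundary
measure} of a compact subset of $\R^n$ is a locally $1/2$-H\"older
function of that subset. We give a short proof, which rests on expanding
a square and on the translation invariance of Lebesgue measure. It uses
no derivative, no approximation and no surface area. The resulting
Wasserstein estimate is free of covering numbers and is at most linear in
the dimension. The stability of \emph{curvature measures} follows.

\medskip\noindent\textbf{Key-words:} boundary measures, curvature
measures, nearest point, Hausdorff distance, Wasserstein distance.
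\end{abstract}

\section*{Introduction}

\textbf{Motivations and previous work.}
Draw a point uniformly in the $r$-neighborhood $K^r$ of a compact set
$K\subseteq\R^n$, and send it to its nearest point in $K$ by the
projection $p_K$. The law $\beta_{K,r}$ of the outcome is the
\emph{boundary measure} of Chazal, Cohen-Steiner and M\'erigot
\cite{CCM07,CCM10}. It gives extra weight to edges and corners. The main
theorem of \cite{CCM07} (theorem 4.1 there) says that
$K\mapsto\beta_{K,r}$ is locally $1/2$-H\"older, so that this information
survives when $K$ is replaced by a noisy sample $K'$.

The original proof has two parts. The area of $\partial K^r$ is bounded
by parametrizing star-shaped pieces, which controls the symmetric
difference $K^r\Delta K'^r$ through the co-area formula. Then
$p_K-p_{K'}$ is controlled by an inequality for gradients of convex
functions. This inequality is proved on lines and integrated with
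Crofton's formula, and it too involves the area of a boundary.

Both parts have been revisited. The first can be replaced by the volume
inequalities of Kneser and Stach\'o \cite{Kne51,Sta76}, from which Nayar
\cite{Nay21} derives a sharp surface area bound. Delalande and M\'erigot
\cite[proposition 4.1]{DM23} gave an $\mathrm{L}^2$ refinement of the
second, again by reduction to dimension one, and a version on convex
bodies is obtained by coordinate slices in \cite{OAI26}. Related integral
bounds on subdifferentials appear in \cite{CDM24}. An approach through
the size of the medial axis \cite{Mer10} reaches only exponents below
$1/(4n-2)$. Hug and Schneider \cite{HS15} adapted the original argument
to support measures of convex bodies. The shortest route to the theorem
that we know of in this literature combines a gradient inequality with a
separate estimate on the growth of $K^r$.

\medskip
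\textbf{Stability from one inequality.}
We prove the theorem in the following form, with no smallness assumption.

\begin{theoremst}[\ref{th:stab}]
If $K,K'\subseteq\R^n$ are compact sets at Hausdorff distance at most
$\eps$, then for every $r>0$,
$$\W_1(\beta_{K,r},\beta_{K',r})\leq
3\sqrt{nr\eps}+9n\,(\diam K+\eps)\,\frac{\eps}{r}.$$
\end{theoremst}

We also recover the explicit bounded-Lipschitz estimate of \cite{CCM07}
(corollary \ref{coro:bl}). As printed there, that estimate fails for very
small sets, because it leaves out a term accounting for the difference of
the total masses (example \ref{ex:scale}). We prove it at all scales with
this term restored. We prove it as printed whenever
$\eps\leq r(r+\diam K)^2$, which is automatic if $r+\diam K\geq1$.

The proof works with the vector field $V_K$ equal to $p_K(x)-x$ on $K^r$
and to zero elsewhere. The difference $V_K-V_{K'}$ equals $p_K-p_{K'}$ on
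$K^r\cap K'^r$, and has norm at least $r-\eps$ on $K^r\Delta K'^r$. Both
parts of the original proof can therefore be replaced by one estimate.

\begin{theoremst}[\ref{th:key}]
Under the same assumptions, for every $s>0$,
$$\int_{\R^n}\bigl(\nr{V_K-V_{K'}}-s\bigr)_+\leq
\frac{\pi n r\eps}{2s}\,\vol(K^r\cup K'^r).$$
\end{theoremst}

To prove it we bound $V_K-V_{K'}$ pointwise in terms of the second
difference $w(x+h)+w(x-h)-2w(x)$ of a compactly supported function $w$.
Such a second difference has integral zero.

Several ingredients are borrowed. The reduction in proposition
\ref{prop:red} follows \cite{CCM07}, as does the idea of recovering a
norm by averaging over directions. Lemma \ref{lem:square} is a truncated
form of the classical convexity of $\nr{x}^2-\dd_K(x)^2$, also used
there. Bounding a slope by values at $x\pm h$ is the device behind
Landau's inequality \cite{Lan13}. We have not seen the two remaining
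steps used for this problem: truncating at distance $r$, which removes
all boundary terms, and taking for $w$ the maximum of the two truncated
functions.

\medskip
\textbf{Outline.} Section 1 recalls the definitions and isolates the two
quantities to be estimated. Section 2 estimates both and is the core of
the proof. Section 3 draws the conclusions for boundary and curvature
measures. No result of the papers above is used.

\section{Boundary measures and their distances}

\begin{notations}
Compact sets are nonempty. We write $\dd_K$ for the distance to $K$,
$K^r=\{\dd_K\leq r\}$ for the offset of radius $r$, and
$\dd_H(K,K')=\sup\abs{\dd_K-\dd_{K'}}$ for the Hausdorff distance. We let
$p_K(x)$ be a point of $K$ nearest to $x$, chosen in a Borel way (say the
first in lexicographic order). The nearest point is known to be unique
for almost every $x$, so this choice is immaterial; our proofs apply to
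any choice.

Lebesgue measure is denoted by $\vol$, the volume of the unit ball by
$\kappa_n$, the indicator of a set $A$ by $\chi_A$, and $\max(t,0)$ by
$t_+$. Balls are closed, and $\NN(K,t)$ is the least number of balls of
radius $t$ that cover $K$.
\end{notations}

\begin{definition}
For $r>0$, the measure $\mu_{K,r}$ and the boundary measure $\beta_{K,r}$
are given by
$$\mu_{K,r}(f)=\int_{K^r}f(p_K(x))\,\dd x,\qquad
\beta_{K,r}=\mu_{K,r}/\vol(K^r).$$
\end{definition}

\begin{definition}
The bounded-Lipschitz distance $\dbL(\mu,\nu)$ is the supremum of
$\abs{\mu(f)-\nu(f)}$ over the functions with
$\Lip f+\nr{f}_\infty\leq1$. For probability measures, the Wasserstein
distance $\W_1(\mu,\nu)$ is the infimum of
$\int\nr{y-y'}\,\dd\gamma(y,y')$ over the couplings $\gamma$ of $\mu$ and
$\nu$.
\end{definition}

\subsubsection*{Two quantities to estimate}

From now on $r$ and $\eps$ are positive, $K$ and $K'$ are compact sets
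with $\dd_H(K,K')\leq\eps$, and
$$U=K^r\cup K'^r,\qquad I=K^r\cap K'^r,\qquad S=U\setminus I.$$

\begin{proposition}
\label{prop:red}
Let $J=\int_I\nr{p_K-p_{K'}}$. For every Lipschitz function $f$,
$$\abs{\mu_{K,r}(f)-\mu_{K',r}(f)}\leq
J\,\Lip f+\vol(S)\sup_{K\cup K'}\abs{f}.$$
Moreover,
$$\W_1(\beta_{K,r},\beta_{K',r})\leq
\frac{J+(\diam K+\eps)\vol(S)}{\vol(U)}.$$
\end{proposition}

\begin{proof}
For the first inequality, split each of the two integrals into its parts
over $I$ and over $S$.

For the second, let $\gamma$ be the image of $\chi_I\,\dd x/\vol(U)$
under $(p_K,p_{K'})$. Its cost is $J/\vol(U)$. Since $U$ contains both
offsets, the marginals of $\gamma$ are dominated by $\beta_{K,r}$ and
$\beta_{K',r}$. A mass $\vol(S)/\vol(U)$ is left over on each side, and
we couple these remainders arbitrarily. They travel from $K$ to $K'$,
hence over a distance at most $\diam K+\eps$.
\end{proof}

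\section{The fields $V_K$ and $V_{K'}$ are close}

To a compact set $K$ we attach a function and a vector field, both
vanishing outside $K^r$:
$$u_K(x)=\tfrac12\bigl(r^2-\dd_K(x)^2\bigr)_+,\qquad
V_K(x)=\bigl(p_K(x)-x\bigr)\,\chi_{K^r}(x).$$
Since $t\mapsto\frac12(r^2-t^2)_+$ is $r$-Lipschitz,
\begin{equation}
\label{eq:close}
\abs{u_K-u_{K'}}\leq r\eps .
\end{equation}

\begin{lemma}
\label{lem:square}
For all $x,h\in\R^n$,
$$u_K(x+h)\geq u_K(x)+\sca{V_K(x)}{h}-\tfrac12\nr{h}^2\chi_{K^r}(x).$$
\end{lemma}

\begin{proof}
If $x\notin K^r$, the right-hand side is zero. If $x\in K^r$, it equals
$\frac12(r^2-\nr{x+h-p_K(x)}^2)$, and $\nr{x+h-p_K(x)}\geq\dd_K(x+h)$.
\end{proof}

\begin{theorem}
\label{th:key}
Let $X=V_K-V_{K'}$. For every $s>0$,
$$\int_{\R^n}\bigl(\nr{X}-s\bigr)_+\leq\frac{\pi nr\eps}{2s}\,\vol(U).$$
\end{theorem}

\begin{proof}
Let $w=\max(u_K,u_{K'})$, and fix $x,h\in\R^n$. For $A,B\in\{K,K'\}$,
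apply the lemma to $A$ with $h$ and to $B$ with $-h$, and add:
$$w(x+h)+w(x-h)+\nr{h}^2\chi_U(x)\geq
u_A(x)+u_B(x)+\sca{V_A(x)-V_B(x)}{h}.$$
One of the two choices with $A=B$ makes the right-hand side equal to
$2w(x)$. By \eqref{eq:close}, one of the choices $(K,K')$ and $(K',K)$
makes it at least $2w(x)-r\eps+\abs{\sca{X(x)}{h}}$. Hence
$$\bigl(\abs{\sca{X(x)}{h}}-r\eps\bigr)_+\leq
w(x+h)+w(x-h)-2w(x)+\nr{h}^2\chi_U(x).$$
Integrate over $x\in\R^n$. The function $w$ is continuous with compact
support, so the terms in $w$ cancel by translation invariance:
\begin{equation}
\label{eq:dir}
\int_{\R^n}\bigl(\abs{\sca{X}{h}}-r\eps\bigr)_+\leq\nr{h}^2\vol(U).
\end{equation}

It remains to average over $h$. Let $G$ be a random vector whose
coordinates are independent centered Gaussians of variance $\pi/2$, so
that $\E\abs{\sca{v}{G}}=\nr{v}$ for all $v$, and $\E\nr{G}^2=\pi n/2$.
Put $h=tG$ with $t=r\eps/s$, and take expectations in \eqref{eq:dir}. By
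Fubini's theorem and the inequality $(\E Y)_+\leq\E(Y_+)$,
$$t\int_{\R^n}\bigl(\nr{X}-s\bigr)_+\leq t^2\,\frac{\pi n}{2}\,\vol(U).$$
Dividing by $t$ gives the result.
\end{proof}

\begin{corollary}
\label{coro:two}
One has
$$\int_I\nr{p_K-p_{K'}}\leq3\sqrt{nr\eps}\,\vol(U)
\qquad\text{and}\qquad
\vol(S)\leq9n\,\frac{\eps}{r}\,\vol(U).$$
\end{corollary}

\begin{proof}
On $I$ we have $\nr{p_K-p_{K'}}=\nr{X}\leq s+(\nr{X}-s)_+$. Taking
$s=\sqrt{nr\eps}$ gives the first bound, since $1+\pi/2\leq3$.

The second bound is trivial if $\eps\geq r/9$, so assume $\eps<r/9$. For
$x\in K^r\setminus K'^r$,
$$\nr{X(x)}=\dd_K(x)\geq\dd_{K'}(x)-\eps\geq8r/9.$$
By symmetry $\nr{X}\geq8r/9$ on all of $S$. Taking $s=4r/9$ gives
$s\vol(S)\leq\frac{\pi nr\eps}{2s}\vol(U)$, that is
$\vol(S)\leq\frac{81\pi}{32}\,n\frac{\eps}{r}\vol(U)$, and
$81\pi/32\leq9$.
\end{proof}

\begin{remark}
Any bounded Borel set $E$ lies in $I$ as soon as
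$r\geq\sup_E\dd_K+\eps$. The map $K\mapsto p_K\in\mathrm{L}^1(E)$ is
therefore locally $1/2$-H\"older. The two auxiliary theorems of
\cite{CCM07}, on the area of $\partial K^r$ and on arbitrary convex
functions, are bypassed here and are not reproved.
\end{remark}

\section{Boundary and curvature measures are stable}

Inserting corollary \ref{coro:two} into proposition \ref{prop:red} proves
the main theorem.

\begin{theorem}
\label{th:stab}
Let $K,K'\subseteq\R^n$ be compact sets with $\dd_H(K,K')\leq\eps$, and
let $r>0$. Then
\begin{equation}
\label{eq:wass}
\W_1(\beta_{K,r},\beta_{K',r})\leq
3\sqrt{nr\eps}+9n\,(\diam K+\eps)\,\frac{\eps}{r},
\end{equation}
and for every Lipschitz function $f$,
\begin{equation}
\label{eq:test}
\abs{\mu_{K,r}(f)-\mu_{K',r}(f)}\leq\vol(K^r\cup K'^r)
\Bigl(3\sqrt{nr\eps}\,\Lip f+9n\,\frac{\eps}{r}\sup_{K\cup K'}\abs{f}\Bigr).
\end{equation}
\end{theorem}

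When $K$ and $K'$ range over the compact subsets of a fixed ball, the
quantities $\diam K$, $\dd_H(K,K')$ and $\vol(K^r\cup K'^r)$ stay
bounded. Thus $K\mapsto\beta_{K,r}$ is locally $1/2$-H\"older for $\W_1$,
and so is $K\mapsto\mu_{K,r}$ for $\dbL$.

\begin{remark}
The bound \eqref{eq:wass} is attained in every dimension, up to an
absolute factor. Take $K=\{a,b\}$ with $\nr{a-b}=4r$, $\eps=r/n$ and
$K'=\{a\}\cup B(b,\eps)$. The mass of $a$ drops from $1/2$ to
$1/(1+(1+1/n)^n)\leq1/3$, and the excess has to travel at least $3r$. So
the left-hand side is at least $r/2$, while the right-hand side is at
most $48r$.
\end{remark}

\subsubsection*{The estimate in terms of covering numbers}

Let $D=\diam K$. For $\eps=\dd_H(K,K')<\min(D,r,r^2/D)$, theorem 4.1 of
\cite{CCM07} displays the inequality
\begin{equation}
\label{eq:printed}
\dbL(\mu_{K,r},\mu_{K',r})\leq
C(n)\,\NN(K,r-\eps)\,r^n\,(r+D)\sqrt{\eps/r}.
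\end{equation}
It needs a proviso at small scales.

\begin{example}
\label{ex:scale}
Take $K=B(0,r/2)$ and $K'=B(0,r)$, so that $D=r$ and $\eps=r/2$. The
right-hand side of \eqref{eq:printed} is $\sqrt2\,C(n)\,r^{n+1}$. Testing
with $f=1$ shows that the left-hand side is at least
$\kappa_n(2^n-(3/2)^n)\,r^n$, which is larger when $r$ is small.
\end{example}

The proof in \cite{CCM07} produces a further term of order
$\NN(K,r-\eps)\,r^{n-1}\eps$, from its corollary 2.5. Item 1 below
implies \eqref{eq:printed} with that term added. Item 2 shows that the
difference of the total masses is the only obstruction to
\eqref{eq:printed}. Item 3 is the remaining assertion of the original
theorem.

\begin{corollary}
\label{coro:bl}
Let $C(n)=12n\,2^n\kappa_n$. For $\eps<r$, put
$M=C(n)\,\NN(K,r-\eps)\,r^n$.
\begin{enumerate}
\item If $\eps<r$, then
$$\dbL(\mu_{K,r},\mu_{K',r})\leq
M\max\bigl(r,\sqrt{\eps/r}\bigr)\sqrt{\eps/r}.$$
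In particular \eqref{eq:printed} holds if moreover $\eps\leq r(r+D)^2$,
hence for all $\eps<r$ when $r+D\geq1$.
\item If $\eps<r$, then
$$\dbL(\mu_{K,r},\mu_{K',r})\leq
M\,(r+D)\sqrt{\eps/r}+\abs{\vol(K^r)-\vol(K'^r)}.$$
\item Let $f$ be bounded and Lipschitz, and let $0<r_{\min}<r_{\max}$.
Sending $K$ to the function $r\mapsto\mu_{K,r}(f)$ defines a locally
$1/2$-H\"older map into $\mathcal{C}^0([r_{\min},r_{\max}])$.
\end{enumerate}
\end{corollary}

\begin{proof}
If some balls of radius $r-\eps$ cover $K$, the concentric balls of
radius $2r$ cover $K^{r+\eps}$, which contains $U$. Hence
$12n\vol(U)\leq M$, and item 1 follows from \eqref{eq:test}.

For item 2, let $\Lip f+\nr{f}_\infty\leq1$ and pick $a\in K$. The
function $f-f(a)$ is bounded by $r+D$ on $K\cup K'$, so by
\eqref{eq:test} it contributes at most $M(r+D)\sqrt{\eps/r}$. The
constant $f(a)$ contributes at most $\abs{\vol(K^r)-\vol(K'^r)}$.

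For item 3, apply corollary \ref{coro:two} to $K'=K^t$ and $\eps=t$. It
gives $\vol(K^{r+t}\setminus K^r)\leq9n(t/r)\vol(K^{r+t})$, so that
$r\mapsto\mu_{K,r}(f)$ is Lipschitz on $[r_{\min},r_{\max}]$. For $K$ and
$K'$ inside a fixed ball, \eqref{eq:test} is a $1/2$-H\"older bound which
is uniform over $r$ in this interval.
\end{proof}

\subsubsection*{Curvature measures}

Fix radii $0<r_0<\dots<r_n$ and positive normalizing constants
$\omega_0,\dots,\omega_n$. Following \cite{CCM07}, define signed measures
$\Phi_{K,0},\dots,\Phi_{K,n}$ by
$$\sum_{j=0}^n\omega_{n-j}\,r_i^{n-j}\,\Phi_{K,j}=\mu_{K,r_i}
\qquad(0\leq i\leq n).$$
When the reach of $K$ exceeds $r_n$, they are Federer's curvature
measures \cite{Fed59}, up to normalization.

\begin{corollary}
There is a constant $C$, depending only on $n$, $K$, the $r_i$ and the
$\omega_i$, such that for every compact set $K'$ with $\dd_H(K,K')\leq1$
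and every $j$,
$$\dbL(\Phi_{K,j},\Phi_{K',j})\leq C\,\dd_H(K,K')^{1/2}.$$
\end{corollary}

\begin{proof}
The matrix of the system is a Vandermonde matrix with rescaled columns.
So $\Phi_{K,j}$ is a linear combination of the $\mu_{K,r_i}$, with
coefficients independent of $K$. Apply \eqref{eq:test} at each radius
$r_i$, noting that $K^{r_i}\cup K'^{r_i}\subseteq K^{r_n+1}$.
\end{proof}

\end{document}
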